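# A short proof of Nagano's embedding theorem for round CAT(1) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagano proved that every family of CAT(1) spaces of diameter at most π embeds in a CAT(1) space, of the least possible dimension and without manifold points, in which any two points lie on a unit $n$-sphere. We give a short proof that uses no ultralimits, no analysis of spaces of directions and no geodesic completeness. It attaches one fixed space to every pair of points and repeats this $\omega_1$ times.

## 1. Introduction

CAT(1) spaces are assumed complete, but not necessarily connected. We write $\dim$ for Kleiner's geometric dimension [K]. Throughout, $n\ge1$. A CAT(1) space is **$n$-round** if any two of its points lie in an isometric copy of the unit sphere $\mathbb S^n$. Spherical buildings of dimension $n$ are the standard examples.

**Theorem** (Nagano [N, Theorem 1.1]). *Let $(X_\lambda)_{\lambda\in\Lambda}$ be a family of CAT(1) spaces of diameter $\le\pi$. For every $n$ there is an $n$-round space $Y$ such that*

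1. *$\dim Y=\max\{n,\sup_\lambda\dim X_\lambda\}$;*
2. *no point of $Y$ is a manifold point;*
3. *every $X_\lambda$ embeds isometrically in $Y$.*

*In particular, there is an $n$-round space of dimension $n$ that is not a spherical building.*

**Previous work.** Balser and Lytchak showed that an $n$-round space of dimension $n$ is a building as soon as one point has a compact neighbourhood [BL, Theorem 1.6].

The only proof of the Theorem that I know is Nagano's, which adapts the free construction of Tits [T]. He glues spheres along all short geodesics, repeats this countably often, and forms a truncated inductive limit. The main obstacle is completeness: points added by metric completion are not known to lie on spheres [N, Remark 3.3]. He therefore takes an ultracompletion, and must carry three properties through it:

- roundness, by taking ultralimits of spheres;
- the dimension bound, by Lytchak's result on the dimension of ultralimits [L];
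- property (2), by an argument with geodesic completeness and spaces of directions.

A second gluing tower and a second ultracompletion then pass from one space to a family.

**What is new.** The contribution is the proof. We keep Nagano's ideas of free gluing and of truncating the metric at π, and make three changes.

- We iterate $\omega_1$ times. The final union is then already complete, so neither roundness nor (2) has to be extended to limit points. Only the curvature and dimension bounds must survive ordinary completions along the way.
- We attach a sphere with infinitely many hairs at one point. This gives (2) in a stronger form: *no point of $Y$ has a compact neighbourhood*. It also bypasses a step of [N] that fails as written (see the remark in Section 4).
- We glue along the pair itself when two points are at distance π. The spaces then need not be geodesic, so a family can be replaced by its disjoint union.

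Sections 2 and 3 contain the whole proof. Section 4 derives the other two theorems of [N] from the same lemmas. No result of [N] is used.

## 2. Standard facts

All inclusions of metric spaces are isometric, and $|xy|$ denotes distance. In a CAT(1) space, two points at distance $<\pi$ are joined by a unique geodesic. A subset is *convex* if it contains all such geodesics between its points. Thus a subspace that is itself CAT(1) is closed and convex.

A compact metric space has *covering dimension* $\le m$ if it has finite open covers of arbitrarily small mesh in which each point lies in at most $m+1$ sets.

We quote four results.

**(A) Reshetnyak gluing** [BH, II.11.1]. Let $Z$ and $W$ be CAT(1) spaces, and identify a nonempty closed convex subset $A\subset Z$ isometrically with a closed convex subset of $W$. Then $Z\cup_AW$ is CAT(1). Its metric extends those of $Z$ and $W$, and $|zw|=\inf_{a\in A}(|za|+|aw|)$ for $z\in Z$, $w\in W$.

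**(B) Completion** [BH, II.3.11]. If a metric space satisfies the CAT(1) axioms other than completeness, then its completion is CAT(1).

**(C) Geometric and covering dimension** [K, Theorem A]. The geometric dimension of a CAT(1) space is the supremum of the covering dimensions of its compact subsets. In particular, it is monotone under inclusion.

**(D) Sum theorem** [M, Theorem 50.2]. A union of two closed subspaces of covering dimension $\le m$ has covering dimension $\le m$.

## 3. The proof

For $1\le m\le\infty$, let $\mathcal K_m$ be the class of CAT(1) spaces of diameter $\le\pi$ and dimension $\le m$. From now on, *gluing* means applying (A) and then replacing the metric $d$ by $\min(d,\pi)$. The *limit* of an increasing chain of metric spaces is the completion of its union.

**Lemma 1.** *Gluing $Z,W\in\mathcal K_m$ gives a space in $\mathcal K_m$ that contains $Z$ and $W$.*

*Proof.* Truncation at π does not change the metrics of $Z$ and $W$. It also preserves the topology, completeness and geodesics of length $<\pi$. Any two points on a triangle of perimeter $<2\pi$ are at distance $<\pi$, so these triangles are unchanged too. Hence the glued space is CAT(1).

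Each of its compact subsets is the union of a compact subset of $Z$ and a compact subset of $W$. So (C) and (D) give the dimension bound. ∎

**Lemma 2.** *The limit $Z$ of a chain $(Z_\alpha)$ in $\mathcal K_m$ belongs to $\mathcal K_m$.*

*Proof.* Any three points of the union lie in one $Z_\alpha$, which is convex in all later members of the chain. So the union satisfies the CAT(1) axioms other than completeness, and $Z$ is CAT(1) by (B). Clearly $\operatorname{diam}Z\le\pi$.

For the dimension, assume $m<\infty$. Let $K\subset Z$ be compact and let $0<\varepsilon<\pi/2$. The open $\varepsilon$-neighbourhoods of the $Z_\alpha$ form an increasing cover of $Z$. Hence $K$ lies in the open $\varepsilon$-neighbourhood of a single $C=Z_\alpha$.

The nearest-point projection $P\colon K\to C$ is well defined and continuous. We recall the standard argument. Let $x\in K$ and $r=\operatorname{dist}(x,C)<\pi/2$. If $a,b\in C$ are at distance $<\pi/2$ from $x$, then their midpoint $c$ lies in $C$, and triangle comparison gives
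$$
\cos|xa|+\cos|xb|\ \le\ 2\cos\tfrac{|ab|}2\,\cos|xc|\ \le\ 2\cos\tfrac{|ab|}2\,\cos r .
$$
Thus $|ab|\to0$ as $|xa|,|xb|\to r$. So all sequences $a_i\in C$ with $|xa_i|\to r$ converge to one point $P(x)\in C$. If $x_i\to x$, then $P(x_i)$ is such a sequence, which proves continuity.

By (C), the compact set $P(K)\subset C$ has a finite open cover of mesh $\le\varepsilon$ and multiplicity $\le m+1$. Since $P$ moves points by less than $\varepsilon$, the preimages form an open cover of $K$ of mesh $\le3\varepsilon$ and multiplicity $\le m+1$. (This is Alexandroff's $\varepsilon$-map argument.) As $\varepsilon$ and $K$ were arbitrary, (C) gives $\dim Z\le m$. ∎

The next lemma is the familiar closing-off argument used to build existentially closed structures (cf. [H, §8.2]), run for $\omega_1$ steps. It involves no geometry.

**Lemma 3.** *Let $\mathcal C$ be a class of complete metric spaces that is closed under limits of chains. Let "$(x,y)$ is good in $Z$" be a property of ordered pairs of points of $Z$ that persists when $Z$ is enlarged. Suppose that for all $Z\in\mathcal C$ and $x,y\in Z$, the pair $(x,y)$ is good in some $Z'\in\mathcal C$ containing $Z$. Then every $X\in\mathcal C$ is contained in some $Y\in\mathcal C$ in which all pairs are good.*

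*Proof.* Given $Z\in\mathcal C$, well-order $Z\times Z$ and make these pairs good one after another, taking limits at limit ordinals. The result is a space $Z^+\in\mathcal C$ containing $Z$ in which all pairs from $Z$ are good.

Define $Y_\alpha\in\mathcal C$ for the countable ordinals $\alpha$ by $Y_0=X$ and $Y_{\alpha+1}=Y_\alpha^+$, again taking limits at limit ordinals. Put
$$Y=\bigcup_{\alpha<\omega_1}Y_\alpha .$$
Countably many countable ordinals have a countable upper bound. So every Cauchy sequence in $Y$ lies in one $Y_\alpha$, and converges there. Thus $Y$ is itself the limit of the chain, and $Y\in\mathcal C$. Every pair in $Y$ lies in some $Y_\alpha$. It is good in $Y_{\alpha+1}$, and hence in $Y$. ∎

**Proof of the Theorem.** Put $m=\max\{n,\sup_\lambda\dim X_\lambda\}$.

*The initial space.* Let $X$ be the disjoint union of $\mathbb S^n$ and the $X_\lambda$, with distance π between points of different pieces. This is a complete metric space. Pairs at distance $<\pi$ and triangles of perimeter $<2\pi$ lie in a single piece, and a compact set meets only finitely many pieces. Hence $X\in\mathcal K_m$.

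*The space to attach.* Fix $o\in\mathbb S^n$. Successively glue countably many unit intervals to $\mathbb S^n$, each by one endpoint at $o$, and let $B$ be the limit. By Lemmas 1 and 2, $B\in\mathcal K_m$. For $0<r\le1$, the intervals contain infinitely many points at distance $r$ from $o$ and at distance $2r$ from each other. So $o$ has no compact neighbourhood in any metric space containing $B$.

*The construction.* Call $(x,y)$ *good in $Z$* if there is an isometric embedding
$$f\colon B\to Z\qquad\text{with}\qquad f(o)=x,\quad y\in f(\mathbb S^n).$$
This property persists when $Z$ is enlarged. Given $Z\in\mathcal K_m$ and $x,y\in Z$, choose $y'\in\mathbb S^n$ with $|oy'|=|xy|$. Glue $B$ to $Z$, matching $o$ with $x$ and $y'$ with $y$:

- along the geodesics $[o,y']$ and $[x,y]$, if $|xy|<\pi$;
- along the sets $\{o,y'\}$ and $\{x,y\}$, if $|xy|=\pi$.

In both cases the sets are closed, convex and isometric. The glued space lies in $\mathcal K_m$ by Lemma 1, and $(x,y)$ is good in it. By Lemmas 2 and 3, there is $Y\in\mathcal K_m$ containing $X$ in which all pairs are good.

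*Conclusion.* Since all pairs are good, $Y$ is $n$-round. Since every pair $(x,x)$ is good, no point has a compact neighbourhood, which gives (2). The inclusion $X\subset Y$ gives (3) and $\dim Y\ge m$. As $Y\in\mathcal K_m$, (1) follows.

Finally, apply this to the family consisting of a one-point space. The resulting $Y$ is $n$-round of dimension $n$. It is not a spherical building, because interior points of chambers are manifold points. ∎

## 4. Complements

This section is not needed for the Theorem.

**Larger spheres** [N, Theorem 3.5]. For $l\ge\pi$, the Theorem holds for spaces of diameter $\le l$, with $\mathbb S^n$ replaced by the round $n$-sphere of diameter $l$. That sphere is CAT(1), and the same proof applies. Replace π by $l$ in the definition of $\mathcal K_m$, in the truncation and in the definition of $X$, and glue along $\{x,y\}$ whenever $|xy|\ge\pi$.

**Rolling spaces.** A CAT(1) space is *$n$-rolling* if it has a pair of points at distance $\ge\pi$ and every such pair lies in a copy of $\mathbb S^n$.

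**Proposition** [N, Theorem 1.2]. *For $n\ge2$ there is an $n$-rolling space of dimension $n$ that is not $n$-round.*

*Proof.* In the interval $X=[0,\pi]$ put $a=0$, $p=\frac12$ and $b=1$. Let $\mathcal C$ consist of the spaces $Z\in\mathcal K_n$ that contain $X$ and satisfy
$$
\max\{|za|,|zb|\}=|zp|+\tfrac12\qquad\text{for all }z\in Z\text{ with }|zp|<1. \tag{$*$}
$$
Then $X\in\mathcal C$, and $\mathcal C$ is closed under limits by Lemma 2 and continuity. Call $(x,y)$ good if $|xy|<\pi$ or if $x,y$ lie in a copy of $\mathbb S^n$.

A pair with $|xy|=\pi$ is made good by gluing $\mathbb S^n$ along $\{x,y\}$. We check that this preserves $(*)$. Let $z$ be a new point with $|zp|<1$. By symmetry we may assume $|zp|=|zx|+|xp|$. Then $|xp|<1$ and $|zy|=\pi-|zx|>2$, while $|za|,|zb|<\frac32$. The distance formula in (A) therefore gives
$$|za|=|zx|+|xa|,\qquad |zb|=|zx|+|xb|.$$
So $(*)$ for $z$ follows from $(*)$ for $x$.

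Lemma 3 now gives an $n$-rolling space $Y\in\mathcal C$. It contains a copy of $\mathbb S^n$, so $\dim Y=n$. Suppose that some copy of $\mathbb S^n$ contains $a$ and $b$. Then it contains $[a,b]$. In this sphere take $z$ at distance $\frac12$ from $p$, in a direction perpendicular to $[a,b]$. Then $|za|=|zb|<1$, contradicting $(*)$. ∎

**Remark on property (2).** In [N], property (2) is deduced, through Lemma 3.1(1) of that paper, from the claim that every space of directions $\Sigma_pY$ is disconnected. For $n\ge2$ this cannot hold in an $n$-round space.

Indeed, consider two geodesics issuing from $p$. If their angle is $<\pi$, their directions are joined in the CAT(1) space $\Sigma_pY$. If their angle is π, short initial pieces of them form a geodesic. This geodesic lies in a copy of $\mathbb S^n$ through its endpoints, so the two directions are joined in a copy of $\mathbb S^{n-1}$. Directions of geodesics are dense, so $\Sigma_pY$ is connected.

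Later gluings thus reconnect a disconnected space of directions. Failure of local compactness, which we use instead, persists under every enlargement.
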